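\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\re}{Re}

\title[The complex Goodman-Pollack-Wenger theorem]{The complex Goodman-Pollack-Wenger theorem from Brouwer's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \textit{complex hyperplane transversal} to a family of sets in $\C^d$ is a complex affine hyperplane meeting all of them. In 2023 McGinnis characterized the finite families of compact convex sets that have one, in analogy with the Goodman-Pollack-Wenger theorem. His proof and the later ones rest on the Borsuk-Ulam theorem or its generalizations. We give a short proof whose only topological ingredient is Brouwer's fixed point theorem. We also show that compactness, which the original statement leaves implicit, cannot be omitted.
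\end{abstract}

\maketitle

\section{Introduction}

By Helly's theorem \cite{Hel23}, whether finitely many convex sets in $\R^d$ share a point can be decided by examining them $d+1$ at a time. Santal\'o \cite{San40} showed that no such test exists for \textit{$k$-transversals}, that is, $k$-dimensional affine subspaces meeting every set, when $0<k<d$. Hadwiger \cite{Had57} obtained a criterion for line transversals to disjoint planar convex sets by taking into account the order in which the sets are met. Work of Goodman, Pollack, and Wenger \cite{GP88,Wen90,PW90} extended this to a criterion for hyperplane transversals in $\R^d$, in which a point configuration in $\R^{d-1}$ plays the role of the order.

McGinnis \cite{McG23} found the corresponding criterion for complex hyperplanes in $\C^d$ and proved it with the Borsuk-Ulam theorem. McGinnis and Sadovek \cite{MS26} then treated real and complex $k$-transversals for all $k$, using equivariant maps on Stiefel manifolds. For complex hyperplanes their argument reduces to that of \cite{McG23}. The further generalizations by Sadovek \cite{Sad26} and Sober\'on \cite{Sob26} need connectivity estimates as well. The argument of \cite{McG23} is thus the simplest earlier proof that we know.

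We show that the Borsuk-Ulam theorem is not needed for McGinnis's criterion: it is enough to have its more elementary corollary, Brouwer's fixed point theorem. We write down $d$ explicit Lipschitz equations in the $d+1$ coefficients of a hyperplane, homogeneous of degree one over $\C$. Brouwer's theorem and a count of parameters give a nonzero solution, and one inequality shows that this solution is a transversal. The nearest-point maps of the earlier proof, the question of their continuity, and the separate analysis of the hyperplane at infinity all drop out.

Section \ref{sec:revisited} recalls the criterion and says what we take from earlier work. The whole proof is in Section \ref{sec:main}.

\section{Complex hyperplane transversals revisited}\label{sec:revisited}

Throughout, $d\geq 1$, and families and their members are nonempty. An \textit{affine dependence} of finitely many points $q_j\in\C^k$ is a tuple of complex numbers $a_j$, not all zero, with $\sum a_j=0$ and $\sum a_jq_j=0$.

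\begin{definition}[McGinnis \cite{McG23}]\label{def:main}
A finite family $\F$ of convex sets in $\C^d$ is \textit{dependency-consistent} with $P\subset\C^k$ if some map $\phi:\F\to P$ has the following property. Whenever $\F'\subset\F$ and $(a_F)_{F\in\F'}$ is an affine dependence of the points $\phi(F)$, one can choose $r_F\geq0$ and $p_F\in F$ so that $(r_Fa_F)_{F\in\F'}$ is an affine dependence of the points $p_F$.
\end{definition}

McGinnis's criterion for a complex $(d-1)$-transversal is dependency-consistency with a subset of $\C^{d-1}$. His proof, modeled on \cite{PW90}, assigns to each hyperplane and each $F\in\F$ a weight that vanishes when the two meet. The weight comes from the point nearest the origin in a projection of $F$. The Borsuk-Ulam theorem yields a hyperplane for which the weighted sum of the vectors $(1,\phi(F))$ is zero, and a sign argument then shows that every weight is zero.

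We keep the weighted sum and the sign argument, which are due to these authors. We change the weights and the way the zero is found. Our weights are averages over the unit circle, patterned on the classical integral formula for the Steiner point of a convex body (see \cite{Sch14}). They are visibly Lipschitz, which is what allows us to count parameters.

The theorem in \cite{McG23} is worded for convex sets, but its proof tacitly takes them to be compact, so that nearest points exist and vary continuously. Compactness is assumed in the proof in \cite{MS26} and in the main theorem of \cite{Sad26}. We assume it too. The following remark, which is not used later, shows that the statement would otherwise be false, even for bounded sets or for closed sets.

\begin{remark}\label{rmk:compact}
In $\C$, the convex cones
\[
F_1=\R,\qquad F_2=i\R,\qquad F_3=\{z\mid \re z>0\}\cup\{iy\mid y>0\}
\]
have no common point, that is, no complex $0$-transversal. Suppose that $a_1+a_2+a_3=0$ with the $a_j$ not all zero. Then $a_1F_1+a_2F_2$ is a nonzero real subspace of $\C$. Since $F_3$ meets every real line through $0$, this subspace contains $a_3p_3$ for some $p_3\in F_3$. Hence $\sum a_jp_j=0$ for suitable $p_j\in F_j$, and the family is dependency-consistent with $\C^0$, with all $r_F=1$. Intersecting the cones with the unit disc gives a bounded example.

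For a closed example in $\C^2$, take $G_1=\R\times[1,\infty)$, $G_2=i\R\times[1,\infty)$,
\[
G_3=\{(u+iv,s)\mid u\geq0,\ s\geq1,\ \sqrt u+v\geq 1/s\},\qquad G_4=\{(0,0)\},
\]
with $\phi$-values $0,0,0,1$. Every affine dependence has $a_4=0$. The projection of $G_3$ to the first coordinate meets every real line through $0$, so the argument above applies once $p_1$ and $p_2$ are given the same second coordinate as $p_3$. However, the only complex line meeting $G_1$, $G_2$, and $G_4$ is $\{0\}\times\C$, which misses $G_3$.
\end{remark}

\section{Main result}\label{sec:main}

Our one tool from topology is the following; see \cite{Mil78} for a proof by calculus.

\begin{theorem}[Brouwer's fixed point theorem]\label{thm:brouwer}
Every continuous map from a closed Euclidean ball to itself has a fixed point.
\end{theorem}

Recall also that a locally Lipschitz map from an open subset of $\R^{n-1}$ to $\R^n$ has an image of measure zero. (Cut a closed cube in the domain into $N^{n-1}$ equal cubes. The image of each lies in a ball of volume $O(N^{-n})$.)

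The statement of the next lemma is not new. It is a special case of the Borsuk-Ulam theorem and of its version for circle actions \cite{FHR82}, and general position arguments are a familiar route to such results \cite[Section 2.2]{Mat03}. The point here is how directly it follows from Theorem \ref{thm:brouwer}.

\begin{lemma}\label{lem:zero}
Let $f=(f_1,\dots,f_d):\C^{d+1}\to\C^d$ be Lipschitz, with $f(\lambda x)=\lambda f(x)$ for all $\lambda\in\C$ and $x\in\C^{d+1}$. Then $f(x)=0$ for some $x\neq0$.
\end{lemma}

\begin{proof}
Suppose not, and take any $c\in(\C\setminus\{0\})^d$. The map
\[
g(z)=\big(f_j(z,1-\|z\|)/c_j\big)_{j=1}^d
\]
has no zero on the closed unit ball of $\C^d$, so $g/\|g\|$ has a fixed point $z$ by Theorem \ref{thm:brouwer}. Then $\|z\|=1$, and with $t=1/\|g(z)\|$ and $J=\{j\mid z_j\neq0\}$ we get
\begin{equation}\label{eq:c}
c_j=t\,f_j(z,0)/z_j\qquad\text{for all } j\in J.
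\end{equation}
The right side is unchanged when $z$ is multiplied by a nonzero complex number, so we may rescale $z$ to make its first nonzero coordinate $1$. For each fixed $J$, equation \eqref{eq:c} then expresses $(c_j)_{j\in J}$ as a locally Lipschitz function of $2|J|-1$ real variables, namely $t$ and the real and imaginary parts of the other $|J|-1$ nonzero coordinates of $z$. This function depends only on $f$ and $J$, and its image $N_J$ has measure zero in $\C^J$. As $c$ was arbitrary, the finitely many null sets $\{c\in\C^d\mid (c_j)_{j\in J}\in N_J\}$ cover $(\C\setminus\{0\})^d$, which is absurd.
\end{proof}

We can now prove McGinnis's theorem.

\begin{theorem}[Main theorem, McGinnis \cite{McG23}]\label{thm:main}
Let $\F$ be a finite family of compact convex sets in $\C^d$. Then $\F$ has a complex $(d-1)$-transversal if and only if it is dependency-consistent with some $P\subset\C^{d-1}$.
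\end{theorem}

\begin{proof}
Given a transversal $T$, pick $p_F\in F\cap T$ and a complex affine isomorphism $\psi:T\to\C^{d-1}$. Then Definition \ref{def:main} holds with $\phi(F)=\psi(p_F)$ and $r_F=1$.

Conversely, let $\phi:\F\to\C^{d-1}$ be as in Definition \ref{def:main}. For $x\in\C^{d+1}$ let $h_x(p)=x_1p_1+\dots+x_dp_d+x_{d+1}$, an affine function on $\C^d$, and put
\[
m_F(x)=\max\Big\{0,\ \min_{p\in F}\re h_x(p)\Big\},\qquad
w_F(x)=\int_0^{2\pi}e^{i\theta}\,m_F(e^{-i\theta}x)\,d\theta .
\]
Since $F$ is bounded, the real-linear functions $x\mapsto\re h_x(p)$, $p\in F$, have a common Lipschitz constant. Hence $m_F$ and $w_F$ are Lipschitz and positively homogeneous, and shifting $\theta$ gives $w_F(\lambda x)=\lambda w_F(x)$ for all $\lambda\in\C$. By Lemma \ref{lem:zero}, there is an $x\neq0$ with
\begin{equation}\label{eq:zero}
\sum_{F\in\F}w_F(x)\big(1,\overline{\phi(F)}\big)=0\in\C^d .
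\end{equation}

Let $a_F=\overline{w_F(x)}$, and let $\F'$ consist of the sets on which $h_x$ has no zero. If $F\notin\F'$, then $m_F(e^{-i\theta}x)=0$ for every $\theta$, so $a_F=0$. If $F\in\F'$, then a line strictly separates the compact convex set $h_x(F)\subset\C$ from $0$, so $m_F(e^{-i\theta}x)>0$ for some $\theta$. In this case every $p\in F$ satisfies
\begin{equation}\label{eq:positive}
\re\big(a_Fh_x(p)\big)=\int_0^{2\pi}m_F(e^{-i\theta}x)\,\re\big(e^{-i\theta}h_x(p)\big)\,d\theta
\geq\int_0^{2\pi}m_F(e^{-i\theta}x)^2\,d\theta>0,
\end{equation}
and in particular $a_F\neq0$.

Suppose that $\F'\neq\emptyset$. Conjugating \eqref{eq:zero} shows that $(a_F)_{F\in\F'}$ is an affine dependence of the points $\phi(F)$. Take $r_F\geq0$, not all zero, and $p_F\in F$ from Definition \ref{def:main}. As $h_x$ is affine,
\[
\sum_{F\in\F'}r_Fa_Fh_x(p_F)=0,
\]
which contradicts \eqref{eq:positive}. So $h_x$ has a zero in every member of $\F$. Since $x\neq0$, it is therefore nonconstant, and $h_x^{-1}(0)$ is a complex $(d-1)$-transversal.
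\end{proof}

\begin{remark}
As observed in \cite{McG23}, it suffices to require Definition \ref{def:main} for subfamilies of at most $2d+1$ sets. The proof above gives this as well. The vectors $a_F(1,\phi(F))\in\R^{2d}$, $F\in\F'$, sum to zero, so by Carath\'eodory's theorem at most $2d+1$ of them have a vanishing combination with coefficients $s_F>0$. Apply the last step to that subfamily, with $s_Fa_F$ in place of $a_F$.
\end{remark}

\begin{remark}
The shortcut is special to the complex setting. In Lemma \ref{lem:zero}, rescaling $z$ removes two real parameters, while $t$ adds only one. Over $\R$, rescaling removes just one, and the count gives no contradiction.
\end{remark}

\end{document}
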